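# Identification with Berkson errors in covariates: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof, free of spectral theory, of a corrected form of the identification theorem of Schennach (2013) for nonparametric regression with Berkson errors. A correction is unavoidable, because a smooth example with Laplace errors refutes the theorem as printed. We add two conditions that the original argument uses without establishing, and give primitive sufficient conditions for both. The example shows that the first cannot be dropped. A further construction shows that the second does not follow from the properties invoked in the original proof, even when the observed covariate has full support.

## 1. Introduction

A covariate carries a Berkson error when its true value scatters around the recorded one, independently of what was recorded [Berkson (1950)]. This happens, for instance, when an experimenter records the setting of an apparatus instead of the dose it delivers. Theorem 3.1 of Schennach (2013), hereafter S13, asserts that one instrument then suffices to identify a nonparametric regression, even though all the error distributions are unknown.

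Both proofs in S13 rest on the operator diagonalization of Hu and Schennach (2008), as does later work on related models [e.g., Deaner (2022)]. The general proof inverts integral operators and invokes the uniqueness of spectral decompositions. It then normalizes the eigenfunctions, resolves multiple eigenvalues and fixes their indexing by a change of measure. We know of no simpler proof. Gassiat, Le Corff and Lehéricy (2022) identify related models by complex analysis, but require tails lighter than Gaussian.

The theorem cannot be proved at its printed strength, because it is false (Example 4.1). The present paper proves its entire conclusion, in all dimensions, under two further assumptions on which the original argument already relies. The first is automatic when the observed covariate has full support. The second cannot be dropped if the instrument function is only required to be measurable and the boundedness of densities is relaxed (Theorem 4.1). We leave open whether the printed assumptions together with full support are sufficient.

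Our proof compares two candidate models directly. An induction on characteristic functions removes the disturbance from the outcome, after which completeness and centering determine each unknown in turn. No result of S13 or of Hu and Schennach (2008) is used.

## 2. Model and framework

We observe $X\in\mathbb R^{n_x}$, $Y\in\mathbb R^{n_y}$ and $Z\in\mathbb R^{n_z}$, generated by

$$
Y=g(X^*)+\Delta Y,\qquad X^*=X+\Delta X^*,\qquad Z=h(X^*)+\Delta Z. \tag{2.1}
$$

All functions are Borel. We write $f_V$ and $\phi_V$ for the density and characteristic function of $V$, and $\mathcal X,\mathcal X^*$ for the supports of $X,X^*$. Assumptions 2.1–3.4 below are those of S13, with the same numbering.

**Assumption 2.1.** $X,\Delta X^*,\Delta Y$ and $\Delta Z$ are independent.

**Assumption 2.2.** Each disturbance obeys a fixed location normalization, such as zero mean, median or mode. Thus, if two admissible laws for it differ by a translation $c$, then $c=0$.

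The unknowns are linked to the data by

$$
f_{Y,Z|X}(y,z|x)=\int f_{\Delta Y}(y-g(u))\,f_{\Delta Z}(z-h(u))\,f_{\Delta X^*}(u-x)\,du. \tag{2.2}
$$

## 3. Identification

**Assumption 3.1.** The joint, marginal and conditional Lebesgue densities of $(Y,X,X^*,Z)$ exist and are bounded.

**Assumption 3.2.** Neither $\phi_{\Delta X^*}$ nor $\phi_{\Delta Z}$ has a real zero.

**Assumption 3.3.** Both $g$ and $h$ are injective on $\mathcal X^*$.

**Assumption 3.4.** The instrument function $h$ is continuous on $\mathcal X^*$.

We now state the two additions. For bounded complex functions $r$, put

$$
w_r(y,z)=\int f_{Y,Z,X}(y,z,x)\,r(x)\,dx ,
$$

and let $\mathcal M$ be the closure of these functions in $L^1(\mathbb R^{n_y+n_z})$. This linear space depends only on the observed distribution.

**Assumption 3.5.** If $b$ is bounded and $E[b(X^*)|X]=0$ a.s., then $b(X^*)=0$ a.s.

**Assumption 3.6.** If $w\in\mathcal M$ and $\int w(y,z)\,dy=0$ for almost every $z$, then $w=0$.

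**Theorem 3.1.** *Suppose two models satisfy Assumptions 2.1–3.6 and have the same $f_{Y,Z,X}$. Then they have the same $f_X,f_{\Delta X^*},f_{\Delta Y}$ and $f_{\Delta Z}$, and the same $g$ and $h$ almost everywhere under the law of $X^*$. In particular, for a given law of $X$, equation (2.2) has at most one solution satisfying these assumptions.*

The proof is in the Appendix and runs as follows. By Assumption 3.6, any weighting of $X^*$ for which the distribution of $Z$ is known also has a known distribution of $(Y,Z)$. This lets us multiply the weight by $E[e^{is\cdot Y}|X^*]$ and start again, which amounts to producing repeated measurements of $g(X^*)$. The functional equation of Kotlarski (1967) then removes $\Delta Y$. Since $g$ is injective, only a relabeling of $X^*$ remains, and Assumption 3.5 forces it to be a translation.

To see where S13 relies on the added assumptions, let $F_{A|B}$ be the integral operator with kernel $f_{A|B}$, and $F_{y;Z|X}$ the one with kernel $f_{Y,Z|X}(y,\cdot|\cdot)$. The original proof diagonalizes

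$$
B_y=F_{y;Z|X}F_{Z|X}^{-1},
$$

which the data define only on the range of $F_{Z|X}$.

First, that argument needs $F_{X^*|X}$ to have dense range, which is the dual form of Assumption 3.5. Lemma A.1 of S13 proves injectivity instead. The indexing step also sets $\int_{\mathcal X}f_{\Delta X^*}(u-x)\,dx$ equal to one. This presupposes $\mathcal X=\mathbb R^{n_x}$, which implies Assumption 3.5 by Lemma 3.1 below.

Second, the uniqueness theorem applied to $B_y$ [Dunford and Schwartz (1971), Theorem XV.4.5] concerns bounded operators, and $B_y$ is not shown to be bounded. Assumption 3.6 holds whenever $B_y$ is bounded, or merely closable, in $L^1$ for almost every $y$. Indeed, suppose $w_{r_n}\to w$ and $\int w\,dy=0$. Then $v_n=\int w_{r_n}\,dy\to0$. Along a subsequence, $B_yv_n=w_{r_n}(y,\cdot)\to w(y,\cdot)$ for almost every $y$, so closability gives $w=0$.

Theorem 3.1 therefore covers the cases in which those steps of the original proof are justified. It can also be applied under primitive conditions.

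**Lemma 3.1.** *Let Assumptions 2.1–3.4 hold.*

(i) *Assumption 3.5 holds if $\mathcal X=\mathbb R^{n_x}$, or if $\Delta X^*$ is Gaussian.*

(ii) *Assumption 3.6 holds if $1/\phi_{\Delta Z}$ grows at most polynomially and $g=\gamma\circ h$ for some $\gamma\in C^\infty(\mathbb R^{n_z};\mathbb R^{n_y})$.*

(iii) *Assumption 3.6 may be omitted from Theorem 3.1 if, in both models, $g(X^*)$ and $h(X^*)$ are bounded on each event $\{|X|\le R\}$. This is so, for example, when $\Delta X^*$ is bounded and $g$ is locally bounded.*

## 4. Counterexamples

S13 allows $X$ to have bounded support, and uses such an $X$ in its simulations. The printed theorem fails in that setting.

**Example 4.1.** Let $n_x=n_y=n_z=2$, let $X$ be uniform on $[-1,0]^2$, and give each disturbance the density $\ell(v)=\frac14e^{-|v_1|-|v_2|}$.

On the quadrant $(0,\infty)^2$, use the coordinates $(e^{-u_1},e^{-u_2})\in(0,1)^2$. In these coordinates, rotate the circle of radius $a$ about $(\frac12,\frac12)$ through an angle $\vartheta(a)$, where $\vartheta$ is smooth, not identically zero and supported in $[\frac18,\frac14]$. Leave all other points fixed. This defines a diffeomorphism $S\ne\mathrm{id}$ of $\mathbb R^2$ that preserves the measure $e^{-u_1-u_2}du$ on the quadrant.

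For $x\in\mathcal X$ and $u$ in the quadrant,

$$
f_{X^*|X}(u|x)=\tfrac14e^{x_1+x_2}e^{-u_1-u_2}.
$$

Hence $S(X^*)$ and $X^*$ have the same law given $X$. The choices $g=h=\mathrm{id}$ and $g=h=S$ therefore give the same $f_{Y,Z,X}$, although they differ with positive probability.

Both models plainly satisfy Assumptions 2.1, 2.2 and 3.2–3.4. For Assumption 3.1, note that $x$ and $S(u)-u$ are bounded, so both joint densities lie within constant factors of

$$
1_{\mathcal X}(x)\,\ell(u)\,\ell(y-u)\,\ell(z-u).
$$

The factor in $(u,y,z)$ has a Lipschitz logarithm, and its marginals and conditionals inherit this property uniformly. A probability density with a Lipschitz logarithm is bounded in terms of the Lipschitz constant and the dimension. Thus every assumption of S13 holds. So does Assumption 3.6, by Lemma 3.1(ii), which shows that Assumption 3.5 cannot be dropped.

Requiring full support excludes this example, but does not repair the original argument.

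**Theorem 4.1.** *There are two scalar models with the same $f_{Y,Z,X}$ and different error densities, in both of which:*

(a) *$\mathcal X=\mathbb R$, and Assumptions 2.1, 2.2, 3.2, 3.3 and 3.5 hold;*

(b) *all densities in Assumption 3.1 are bounded, except possibly those that have $X^*$ among their arguments and $Y$ or $Z$ among their conditioning variables.*

The functions $h$ in these models need not be continuous. However, the general proof in S13 uses continuity only to make images under $h$ measurable, which holds for every Borel injection [Kechris (1995), Theorem 15.1]. The exceptional densities in (b) do not appear in that proof. Any proof that dispenses with Assumption 3.6 would therefore have to use Assumption 3.1 or 3.4 in a new way.

## Appendix: Proofs

**Proof of Theorem 3.1.** Tildes mark the second model. Let $\rho=\phi_{\Delta\tilde Y}/\phi_{\Delta Y}$ on a ball $\mathcal B$ about the origin on which $\phi_{\Delta Y}\neq0$.

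*Step 1: Removing $\Delta Y$.* Define a contraction $J:L^1(P_{X^*})\to L^1(\mathbb R^{n_y+n_z})$ by

$$
Jb(y,z)=E\big[b(X^*)\,f_{\Delta Y}(y-g(X^*))\,f_{\Delta Z}(z-h(X^*))\big].
$$

If $b_r(X^*)=E[r(X)|X^*]$, then $Jb_r=w_r$. The functions $b_r$ are dense by the Hahn–Banach theorem, because a bounded $b$ annihilating all of them has $E[b(X^*)|X]=0$ and so vanishes by Assumption 3.5. Hence $J$ takes values in $\mathcal M$, and likewise so does $\tilde J$.

Fix $r$ and put

$$
\Psi(s,t)=E\big[r(X)\,e^{is\cdot g(X^*)+it\cdot Z}\big].
$$

The Fourier transform of $J(b_re^{is\cdot g})$ at $(s',t)$ is $\phi_{\Delta Y}(s')\Psi(s+s',t)$. Suppose that $\Psi(s,\cdot)=\lambda\tilde\Psi(s,\cdot)$ for some $s$ and some constant $\lambda$. Then

$$
w=J(b_re^{is\cdot g})-\lambda\tilde J(\tilde b_re^{is\cdot\tilde g})
$$

belongs to $\mathcal M$, and its Fourier transform vanishes at $s'=0$. That is, $\int w\,dy=0$. By Assumption 3.6, $w=0$, so

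$$
\Psi(s+s',\cdot)=\lambda\rho(s')\,\tilde\Psi(s+s',\cdot)\qquad(s'\in\mathcal B).
$$

Since $\Psi(0,\cdot)=\tilde\Psi(0,\cdot)$, induction gives

$$
\Psi(s_1+\dots+s_k,\cdot)=\rho(s_1)\cdots\rho(s_k)\,\tilde\Psi(s_1+\dots+s_k,\cdot)\qquad(s_j\in\mathcal B). \tag{A.1}
$$

Take $r=1$ and $t=0$, so that $\tilde\Psi\neq0$ near the origin. Comparing $k=1$ with $k=2$ shows that $\rho(s_1+s_2)=\rho(s_1)\rho(s_2)$ there. As $\rho$ is continuous, $\rho(0)=1$ and $\rho(-s)=\overline{\rho(s)}$, we have $\rho(s)=e^{is\cdot c}$ near the origin for some real vector $c$.

Now take any $s$, and put $s_j=s/k$ in (A.1) with $k$ large. This gives $\Psi(s,t)=e^{is\cdot c}\tilde\Psi(s,t)$ for all $r,s,t$, that is,

$$
(X,\;g(X^*)-c,\;Z)\overset d=(\tilde X,\;\tilde g(\tilde X^*),\;\tilde Z). \tag{A.2}
$$

*Step 2: Identifying $X^*$.* The injective Borel map $\tilde g$ has a Borel left inverse $G$ [Kechris (1995), Corollary 15.2]. Put $S=G\circ(g-c)$. By (A.2),

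$$
(X,S(X^*),Z)\overset d=(\tilde X,\tilde X^*,\tilde Z),\qquad \tilde g(S(X^*))=g(X^*)-c\ \text{ a.s.} \tag{A.3}
$$

Let $\kappa=\phi_{\Delta\tilde X^*}/\phi_{\Delta X^*}$. For every $\xi$,

$$
E[e^{i\xi\cdot S(X^*)}|X]=e^{i\xi\cdot X}\phi_{\Delta\tilde X^*}(\xi)=E[\kappa(\xi)e^{i\xi\cdot X^*}|X].
$$

Assumption 3.5 gives $e^{i\xi\cdot(S(X^*)-X^*)}=\kappa(\xi)$ a.s. So $S(X^*)-X^*$ has characteristic function $\kappa$, of modulus one, and is a.s. a constant $d$. Then $\Delta\tilde X^*\overset d=\Delta X^*+d$, and centering gives $d=0$. Thus $S(X^*)=X^*$ a.s. and $f_{\Delta\tilde X^*}=f_{\Delta X^*}$.

*Step 3: The remaining unknowns.* Conditioning on the middle coordinate in (A.3) gives $h(u)+\Delta Z\overset d=\tilde h(u)+\Delta\tilde Z$ for $P_{X^*}$-almost every $u$. By centering, $\tilde h=h$ a.e. and $f_{\Delta\tilde Z}=f_{\Delta Z}$.

By (A.3), $\tilde g=g-c$ a.e. Equating $E[e^{is\cdot Y}|X]$ in the two models therefore gives

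$$
E\Big[\big(\phi_{\Delta Y}(s)-e^{-is\cdot c}\phi_{\Delta\tilde Y}(s)\big)e^{is\cdot g(X^*)}\,\Big|\,X\Big]=0 .
$$

By Assumption 3.5, the factor in parentheses vanishes for every $s$. So $\Delta\tilde Y\overset d=\Delta Y+c$, and centering gives $c=0$. Finally, $f_X$ is a marginal of the observed density. ∎

The rest of the Appendix concerns the supplementary results and is not needed for Theorem 3.1.

**Proof of Lemma 3.1.** (i) This argument is standard [see Mattner (1993), D'Haultfoeuille (2011)]. Suppose $E[b(X^*)|X]=0$. The function $x\mapsto E[b(x+\Delta X^*)]$ is continuous, and real analytic in the Gaussian case. It vanishes $P_X$-a.e., and hence everywhere under either hypothesis. Wiener's theorem states that a bounded function is zero a.e. if its convolution with an integrable function whose Fourier transform has no zeros vanishes [Rudin (1991), Theorem 9.3]. So $b=0$ a.e.

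(ii) For $H\in C_c^\infty(\mathbb R^{n_z})$, write $H(v)=\int e^{it\cdot v}\hat H(t)\,dt$ and set

$$
H^\sharp(z)=\int e^{it\cdot z}\,\frac{\hat H(t)}{\phi_{\Delta Z}(t)}\,dt .
$$

Then $H^\sharp$ is bounded and $E[H^\sharp(v+\Delta Z)]=H(v)$. With $H_s=e^{is\cdot\gamma}H\in C_c^\infty$, the identity

$$
\iint e^{is\cdot y}H^\sharp(z)\,w\,dy\,dz=\phi_{\Delta Y}(s)\iint H_s^\sharp(z)\,w\,dy\,dz
$$

holds for $w=w_r$, since both sides equal $\phi_{\Delta Y}(s)E[r(X)H_s(h(X^*))]$. It extends to $\mathcal M$ by continuity.

If $\int w\,dy=0$, the right side vanishes. The Fourier transform $W$ of $w$ then satisfies $\int\hat H(t)W(s,t)/\phi_{\Delta Z}(t)\,dt=0$. The functions $\hat H$ are dense in the Schwartz space and $W(s,\cdot)/\phi_{\Delta Z}$ has polynomial growth, so $W=0$.

(iii) We use the following case of the identifiability theorem of Gassiat, Le Corff and Lehéricy (2022). Consider bounded random vectors $V=(V_1,V_2)$ whose entire characteristic function does not vanish identically when either of its two complex arguments is fixed. Within this class, if $V,\varepsilon_1,\varepsilon_2$ are independent, the law of $V+(\varepsilon_1,\varepsilon_2)$ determines that of $(\varepsilon_1,\varepsilon_2)$ up to translation.

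Apply this to $V=(g(X^*),h(X^*))$, conditionally on $|X|\le R$ with $R$ large. Let $P$ be the conditional law of $X^*$. Fixing the first argument at $s$ leaves the Fourier transform of the image of $e^{is\cdot g}dP$ under $h$. This image is nonzero because $h$ is injective. The other argument is treated symmetrically.

By centering, $\phi_{\Delta Y}=\phi_{\Delta\tilde Y}$. Since $\phi_{\Delta Y}(s)\Psi(s,t)$ is observable, $\Psi=\tilde\Psi$ for small $s$. For compactly supported $r$, analyticity extends this to all $s$. We obtain (A.2) with $c=0$, and Steps 2 and 3 do not use Assumption 3.6. ∎

**Proof of Theorem 4.1.** We replace the graph of $(g,h)$ by a measure, solve the resulting equation and recover graphs by a category argument. The approximation by graphs in Step 2 is the familiar shuffle construction [Mikusiński, Sherwood and Taylor (1992)].

*Step 1: A space of solutions.* Write $w=(w_1,w_2,w_3)=(u,y,z)$. Let $\mathcal P$ be the set of positive measures $\sigma$ on $\mathbb R^3$ whose first marginal is Lebesgue measure. Give it the Polish topology of weak convergence of the probability measures $\sigma^\circ=\frac12e^{-|u|}\sigma$. This is the same as convergence against all $\psi\in C_c(\mathbb R^3)$.

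For a measure $\nu$ on $\mathbb R$, write $\nu^3=\nu\otimes\nu\otimes\nu$. For probability measures $\nu$, the map $(\sigma,\nu)\mapsto\sigma*\nu^3$ is continuous, because the functions $v\mapsto\int\psi(w+v)\,\sigma(dw)$, $\sigma\in\mathcal P$, are uniformly bounded and equicontinuous. We study the equation

$$
\sigma*\nu^3=\tilde\sigma*\tilde\nu^3. \tag{A.4}
$$

Let $L_\lambda$ be the law with density $\frac\lambda2e^{-\lambda|v|}$, and let $\omega(w)=\frac14e^{-|y|-|z|}$. Call a solution $(\sigma,\tilde\sigma,\nu,\tilde\nu)$ of (A.4) *regular* if:

- $\sigma,\tilde\sigma\in\mathcal P$ have densities between two positive multiples of $\omega$;
- $\nu$ and $\tilde\nu$ are convolutions of equally many laws $L_\lambda$, with all parameters at least $2$.

The closure $\mathcal S$ of the regular solutions is a Polish space of solutions. Its open subset $\{\nu\ne\tilde\nu\}$ is nonempty, since it contains $(\omega*L_3^3,\ \omega*L_2^3,\ L_2,\ L_3)$.

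Let $O_n\subset\mathcal P$ consist of those $\sigma$ for which, for each pair $i,j$, some bounded continuous $\psi$ satisfies

$$
\int|\arctan w_i-\psi(w_j)|\,d\sigma^\circ<1/n. \tag{A.5}
$$

This set is open. We claim that $\{\sigma\in O_n\}$ is dense in $\mathcal S$. To prove this, fix a regular solution.

*Step 2: Perturbing $\sigma$.* Choose a cube $Q=[-a,a]^3$ and $\theta\in(0,1)$ such that $\pi(\theta+\sigma^\circ(Q^c))<1/(2n)$. Divide $Q$ into $k^3$ equal cells. In each cell $C$, choose a nondegenerate box $I_C\times I'_C\times I''_C$ so that the boxes have disjoint projections on each axis and

$$
\sigma(I_C\times[-a,a]^2)=\sigma(C).
$$

This is done by sharing each grid interval among the $k^2$ cells that project onto it.

Let $\bar\sigma_k$ be the measure carried by the boxes that has the same first marginal as $\sigma|_Q$ and is uniform in $(y,z)$ within each box. Put

$$
e_k=(1-\theta)(\bar\sigma_k-\sigma|_Q).
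$$

This signed measure has a bounded density, zero first marginal, zero mass on each cell and total variation at most $4a$. Hence $\sigma+e_k\in\mathcal P$ has a density between positive multiples of $\omega$, and tends to $\sigma$ as $k\to\infty$.

On the boxes, each coordinate determines the cell. For $\sigma+e_k$, a step function $\psi$ therefore makes the integral in (A.5) at most $2a/k+1/(2n)$. Approximating $\psi$ in $L^1$ by continuous functions shows that $\sigma+e_k\in O_n$ for large $k$.

*Step 3: Restoring the equation.* For $\lambda,\mu\ge2$, define the signed measure

$$
R_{\lambda,\mu}=\frac{\lambda^2}{\mu^2}\,\delta_0+\Big(1-\frac{\lambda^2}{\mu^2}\Big)L_\lambda .
$$

Fourier transformation gives $L_\mu*R_{\lambda,\mu}=L_\lambda$. So some finite convolution $T$ of such measures satisfies $\tilde\nu*T=\nu$. For $\mu\ge\lambda$, the measure $R=R_{\lambda,\mu}$ is a probability measure. Consider

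$$
\big(\sigma+e_k,\ \ R^3*\tilde\sigma+R^3*T^3*e_k,\ \ \nu*L_\lambda,\ \ \tilde\nu*L_\mu\big). \tag{A.6}
$$

This quadruple solves (A.4), both sides being $(\sigma+e_k)*\nu^3*L_\lambda^3$. Its second entry has Lebesgue first marginal.

Let $\|e\|=\operatorname{ess\,sup}|e|/\omega$. Convolution with a signed measure $\tau$ has operator norm at most $\int e^{|y|+|z|}\,d|\tau|$, which is finite for $\tau=T^3$. The density of $L_\lambda^3$ is Lipschitz, with gradient bounded by a multiple of $\omega$. Since $e_k$ has zero mass on each cell, $\|L_\lambda^3*e_k\|=O(1/k)$ for fixed $\lambda$. For fixed $\lambda$ and $k$, we also have $\|(R^3-L_\lambda^3)*e_k\|\to0$ as $\mu\to\infty$.

Thus, for any $\lambda$, we can make $\|R^3*T^3*e_k\|$ arbitrarily small by taking first $k$ and then $\mu$ large. On the other hand,

$$
R^3*\omega\ \ge\ \Big(\int e^{-|v|}\,dR\Big)^2\omega\ \ge\ \tfrac49\,\omega .
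$$

It follows that (A.6) is then regular. As $\lambda\to\infty$, the laws $R$, $L_\lambda$ and $L_\mu$ tend to $\delta_0$, uniformly in $\mu\ge\lambda$. Choosing $\lambda,k,\mu$ large, in that order, therefore puts (A.6) arbitrarily close to the given solution. This proves the claim.

*Step 4: Extracting the models.* By symmetry, $\{\tilde\sigma\in O_n\}$ is also open and dense in $\mathcal S$. So is the set on which the characteristic functions of $\nu$ and $\tilde\nu$ have no zero in $[-n,n]$. Baire's theorem gives a solution with $\nu\ne\tilde\nu$ that lies in all these sets.

By (A.5), each coordinate is $\sigma$-a.e. a Borel function of each other coordinate. Hence $\sigma$ is the image of Lebesgue measure under a map $u\mapsto(u,g(u),h(u))$, with $g$ and $h$ injective outside a Borel null set $N$. To make them injective everywhere, take an uncountable Borel null set $N_0$ disjoint from $N$ and a Borel injection $\iota:N\cup N_0\to N_0$. On $N\cup N_0$, replace $g,h$ by $g\circ\iota,h\circ\iota$. Obtain $\tilde g,\tilde h$ from $\tilde\sigma$ in the same way.

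Let $f$ and $\tilde f$ be the densities of $\nu*N(0,1)$ and $\tilde\nu*N(0,1)$. They are distinct, bounded and symmetric, and their Fourier transforms have no zeros. They are log-concave, since convolution and weak limits preserve log-concavity, and they are real analytic. They therefore have exponential tails, and their mean, median and unique mode are zero.

Give all three disturbances the density $f$ in the first model and $\tilde f$ in the second. Convolving (A.4) with $N(0,I_3)$ shows that (2.2) is the same for both models. Take $X$ to be Cauchy. Then (a) holds, by Lemma 3.1(i).

For (b), note that $f_{X^*}\ge c_0f_X$ for some $c_0>0$, and that $f_X(x)\le2(1+|u-x|^2)f_X(u)$. Since $f$ has exponential tails, $f_{X|X^*}$ is bounded. Given $X^*$, the variables $X,Y,Z$ are thus independent with bounded densities. Also, $f_{X^*}$ and $f_{X^*|X}$ are bounded. Every density covered by (b) is a product, or an average of products, of these. The same applies to the second model. ∎
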